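# Translates of maximal torus orbits: a short proof from Ratner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Zhang classified the limits of translates of the invariant measure, possibly infinite, on the orbit of a maximal $\mathbb Q$-torus in an arithmetic quotient of $\mathrm{SL}_N$. We give a short proof over any number field. Its only deep input is Ratner's measure classification. It uses neither the Eskin–Mozes–Shah theorem nor the Kleinbock–Margulis non-divergence theorem.

## 1. Introduction

### The theorem

Let $M$ be a number field, $N\ge2$, and $\mathbf G=\mathrm{Res}_{M/\mathbb Q}\mathrm{SL}_N$. Let $\Gamma\subset\mathbf G(\mathbb Q)$ be an arithmetic lattice and $\mathbf T\subset\mathbf G$ a maximal $\mathbb Q$-torus. Italic letters denote groups of real points, and $L^\circ$ is the identity component of $L$. We write $Z(\mathbf S)$ for the centralizer in $G$ of a torus $\mathbf S$. Put $X=G/\Gamma$.

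If $L$ is an open subgroup of the real points of a reductive $\mathbb Q$-subgroup, then $L\Gamma/\Gamma$ is closed. It carries an $L$-invariant Radon measure $\mu_L$, unique up to a scalar. We take $\mu_G(X)=1$. We write $[\mu_i]\to[\mu]$ if there are $c_i>0$ with $c_i^{-1}\mu_i(f)\to\mu(f)$ for all $f\in C_c(X)$.

Let $\mathbf S_0\subset\mathbf T$ be a $\mathbb Q$-subtorus. A sequence $(g_i)$ in $Z(\mathbf S_0)$ is *$(\mathbf S_0,\mathbf T)$-clean* if it diverges in $G/Z(\mathbf S)$ for every $\mathbb Q$-torus $\mathbf S$ with $\mathbf S_0\subsetneq\mathbf S\subset\mathbf T$.

**Theorem.**

**(a)** *If $(g_i)$ diverges in $G/Z(\mathbf S)$ for every nontrivial $\mathbb Q$-subtorus $\mathbf S\subset\mathbf T$, then $[g_i\mu_T]\to[\mu_G]$.*

**(b)** *Let $(g_i)$ be $(\mathbf S_0,\mathbf T)$-clean and put $H=Z(\mathbf S_0)$. If the $g_i$ lie in one component $hH^\circ$, then $[g_i\mu_T]\to[h\mu_{H^\circ T}]$. Consequently, if $H^\circ T\Gamma=H\Gamma$, then $[g_i\mu_T]\to[\mu_H]$ for every clean sequence.*

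**(c)** *Every sequence in $G$ has a subsequence along which $[g_i\mu_T]\to[b\mu_{H^\circ T}]$, for some $b\in G$ and some $H=Z(\mathbf S_0)$.*

Part (a) is Theorems 1.1 and 1.2 of Zhang [Z1]. For $M=\mathbb Q$, part (b) is Theorem 1.3 there, and (c) is the resulting classification. We do not revisit the applications deduced from these in [Z1].

In [Z1] the limit in (b) is always written $[\mu_H]$. This requires $H^\circ T\Gamma=H\Gamma$, since the translates are supported in the closed set $hH^\circ T\Gamma/\Gamma$. The condition can fail. In $\mathrm{SL}_4(\mathbb R)$, let $H=\mathrm S(\mathrm{GL}_2\times\mathrm{GL}_2)$, let $\mathbf T$ come from $\mathbb Q(\sqrt{-1})^2$, and let $\Gamma$ be the principal congruence subgroup of level $3$. Then $T$ and $H\cap\Gamma$ lie in $H^\circ\ne H$, while $\mathrm{diag}(u_i,u_i)$ is clean whenever $u_i\to\infty$ in $\mathrm{SL}_2(\mathbb R)$. So (b) is Zhang's statement with a necessary correction for components.

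### Earlier proofs

The anisotropic case is due to Eskin, Mozes and Shah [EMS1, EMS2]. The split case is due to Oh and Shah [OS] for $N=2$, and to Shapira and Zheng [SZ] for all $N$. Zhang proved the general case in [Z1], and gave a second proof in [Z2] as part of a theorem on observable subgroups. Sarkar [Sa] has effective results for compact orbits in low rank.

Zhang's two proofs are the only ones I know of the full statement. Both use Kleinbock–Margulis non-divergence [KM] and a modified form of [EMS1, Theorem 2.1]. The latter rests in turn on Ratner's theorem and on Dani–Margulis linearization [DM].

### What is new

The contribution is the proof. We keep the framework of [SZ, Z1], in which the orbit is cut into bounded pieces indexed by a polytope. We parametrize each piece by a cube in the *algebra* spanned by the torus. The action on vectors then becomes linear, and the adjoint action becomes polynomial up to a scalar. This allows the following replacements.

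| Task | In [Z1] | Here |
|---|---|---|
| No escape of mass | [KM], estimates over Galois orbits in all exterior powers, and a further argument for $M\neq\mathbb Q$ | One change of variables (Step 1) |
| Identifying the limit | Modified [EMS1] and maximal $\mathbb Q$-subgroups | Linear algebra, dyadic cubes and Ratner's theorem (Steps 2–6) |
| Growth of the polytope | Reduction to unipotent matrices, and a graph | The average of the Gram–Schmidt vertices (§4) |
| Intermediate limits | Galois-theoretic classification of subtori | A subalgebra is a product of fields (§5) |

Several ideas are borrowed, though none of the corresponding results is assumed.

- Step 1 is an upper-bound version of Hecke's unfolding, which [ELMV] uses to rule out escape of mass. A related density bound appears in [LSZ].
- Step 2 recasts the parabolic/reductive dichotomy of [Z1, §4].
- Steps 3 and 4 use devices from [EMS1], and Step 5 is a stripped-down form of the idea of [DM].
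- The average in §4 is the Shapley value [Sh]. Cai and Deng [CD] use submodular polytopes in the associated counting problem.

### Results quoted

**(R)** *Ratner's theorem* [Ra]. An ergodic invariant probability measure on $X$ for a unipotent one-parameter group $U$ is the invariant measure on a closed orbit of a closed connected group containing $U$.

**(B)** *Borel density* [Mo, §4.7]. The Zariski closure of a lattice in a closed subgroup $L\subset\mathrm{SL}_n(\mathbb R)$ contains every unipotent element of $L$.

**(A)** We use Mahler's criterion and these classical facts [BH, PR].

1. The inclusion of a reductive $\mathbb Q$-subgroup induces a proper map of arithmetic quotients.
2. A $\mathbb Q$-isogeny maps arithmetic groups to arithmetic groups.
3. If $\mathbf H$ is reductive and $z\in\mathrm{Lie}(H)$ is semisimple, the orbit map $H/Z_H(z)\to\mathrm{Lie}(H)$ is proper.
4. An arithmetic subgroup of a $\mathbb Q$-torus is cocompact in the group of real points at which all $\mathbb Q$-characters have modulus one.

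## 2. Coordinates

The torus $\mathbf T$ is the determinant-one group of an $N$-dimensional $M$-subalgebra
$$E=E_1\times\dots\times E_r\subset\mathrm{Mat}_N(M),$$
where the $E_j$ are fields. This algebra is its own commutant. We identify $M^N$ with $E$ as an $E$-module.

In the situation of (b), let $F\subset E$ be the $M$-algebra generated by $\mathrm{Lie}(\mathbf S_0)$. Then $H$ is the centralizer of $F$ in $G$, and a clean sequence satisfies
$$g_izg_i^{-1}\to\infty\qquad\text{for all }z\in E\setminus F.\tag{1}$$
Indeed, subtracting a scalar, we may assume that $z$ has trace zero. Let $\mathbf S$ be the identity component of the determinant-one group of $F[z]$. Then $\mathbf S_0\subsetneq\mathbf S\subset\mathbf T$ and $Z(\mathbf S)=Z_H(z)$, so (A3) gives (1). Part (a) is the case $F=M$.

Put $V_j=E_j\otimes_{\mathbb Q}\mathbb R$, $V=\prod V_j$ and $n=\dim V$. Let $\mathcal O_j$ be the ring of integers of $E_j$, and $\mathcal O=\prod\mathcal O_j$. Choose $\mathbb Z$-bases of the $\mathcal O_j$ and declare their union orthonormal. For $x$ in $V$ or $V_j$, let $\mathrm{Nm}\,x$ be the real determinant of multiplication by $x$ on that space.

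The theorem for a finite-index subgroup of $\Gamma$ implies the theorem for $\Gamma$, by pushing forward under a finite covering. So we assume $\Gamma\mathcal O=\mathcal O$. By (A1), the map $g\Gamma\mapsto g\mathcal O$ to the space of unimodular lattices in $V$ is proper.

For $I\subset\{1,\dots,r\}$, write $E_I,V_I,\mathcal O_I$ for the partial products. Call $I$ *proper* if $I$ and $I^c$ are nonempty. Let $d_I(g)$ be the covolume of $g\mathcal O_I$ in $gV_I$. For $x\in V^\times$, and for $b$ in a compact subset of $\mathrm{GL}(V)$,
$$d_I(gx)=d_I(g)\prod_{j\in I}|\mathrm{Nm}\,x_j|,\qquad d_I(bg)\asymp d_I(g).\tag{2}$$

If $x\in V$ has determinant $\det_Mx\in M\otimes\mathbb R$ close to $1$, put
$$t(x)=(\det\nolimits_Mx)^{-1/N}x\in T,$$
taking the root close to $1$. Then $t(sx)=s\,t(x)$ for $s\in T$. Fix a closed coordinate cube $B=\prod B_j\subset V$ centred at $1$. Take it so small that $t$ is defined on $B$ and $\frac12\le(\mathrm{Nm}\,x)^{2\dim G}\le2$ there. Note that $t(B)\subset T^\circ$.

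For $g\in G$, let $\nu_g$ be the image of normalized Lebesgue measure on $B$ under $x\mapsto g\,t(x)\Gamma$.

## 3. Bounded pieces equidistribute

**Proposition.** *Suppose that $g_i\in G$ satisfy*

(i) *$g_izg_i^{-1}\to\infty$ for every $z\in E\setminus M$;*

(ii) *$d_I(g_i)\to\infty$ for every proper $I$.*

*Then $\nu_{g_i}\to\mu_G$.*

Both hypotheses survive passing to a subsequence and multiplying on the left by a bounded sequence. Right multiplication by elements of $T$ preserves (i). It also preserves (ii) if those elements are bounded.

### Step 1. No mass escapes

We claim that, uniformly in $g\in G$ and $\varepsilon>0$,
$$\sum_{0\ne v\in\mathcal O}\big|\{x\in B:\|gxv\|<\varepsilon\}\big|\ \ll\ \sum_{I\ne\emptyset}\frac{\varepsilon^{\dim V_I}}{d_I(g)}.\tag{3}$$

Consider the $v$ with $\{j:v_j\ne0\}=I$. Each nonzero $v_j$ is invertible in $V_j$. Substituting $y=xv$, we see that these $v$ contribute a constant times
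$$\int_{\{y\in V_I:\ \|gy\|<\varepsilon\}}\ \prod_{j\in I}\rho_j(y_j)\,dy,\qquad\text{where}\quad \rho_j(y)=\sum_{\substack{0\ne u\in\mathcal O_j\\ y\in B_ju}}\frac1{|\mathrm{Nm}\,u|}.$$
The domain has volume $\ll\varepsilon^{\dim V_I}/d_I(g)$. So it suffices to show that $\rho_j$ is bounded.

Among the $u$ occurring in $\rho_j(y)$, choose $u_0$ with $|\mathrm{Nm}\,u_0|$ least. Every ratio $u/u_0$ lies in the fixed compact set $B_jB_j^{-1}$. It also lies in $u_0^{-1}\mathcal O_j$, which is a union of $|\mathrm{Nm}\,u_0|$ cosets of $\mathcal O_j$. So the sum has $O(|\mathrm{Nm}\,u_0|)$ terms, each at most $1/|\mathrm{Nm}\,u_0|$. This proves (3).

Since $g$ commutes with $M\otimes\mathbb R$, we have $\|g\,t(x)v\|\asymp\|gxv\|$ for $x\in B$. Also $d_{\{1,\dots,r\}}(g)=1$. By (ii), (3) and Mahler's criterion, the sequence $\nu_{g_i}$ is tight.

We may therefore assume that $\nu_{g_i}$ converges to a probability measure $\mu$, and we must show $\mu=\mu_G$. Tightness also lets us write
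$$g_i\,t(x_i)=b_i\gamma_i,\qquad x_i\in B,\quad (b_i)\text{ bounded in }G,\quad\gamma_i\in\Gamma.$$
The sequence $(\gamma_i)$ satisfies (i) and (ii).

### Step 2. The conjugates of $E$ generate everything

*Along any subsequence, the Lie algebra $\mathcal A$ generated by the spaces $\gamma_iE\gamma_i^{-1}$ is $\mathrm{Mat}_N(M)$.*

Over $\overline M$, in a suitable basis, $\mathcal A$ contains all diagonal matrices. It is therefore spanned by matrix units $e_{ab}$. Since $e_{ab}e_{bc}=[e_{ab},e_{bc}]$ for $a\ne c$, it is closed under multiplication. By the Jacobson density theorem, it suffices to show that $\mathcal A$ acts irreducibly on $M^N$ and has commutant $M$.

Let $U$ be an $\mathcal A$-stable subspace. Then $\gamma_i^{-1}U$ is an ideal $E_{I_i}$ of $E$. So $d_{I_i}(\gamma_i)$ is the covolume of $U\cap\mathcal O$, which does not depend on $i$. By (ii), $U$ is $0$ or $M^N$.

Let $y$ commute with $\mathcal A$. Then $\gamma_i^{-1}y\gamma_i$ lies in $E$ and is a root of the characteristic polynomial of $y$. There are finitely many such roots in $E$. So $y=\gamma_iz\gamma_i^{-1}$ for one $z\in E$ and infinitely many $i$. By (i), $z\in M$, and hence $y\in M$.

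### Step 3. Rational subspaces expand

Let $\mathfrak g=\mathfrak{sl}_N(M)$, a simple Lie algebra over $\mathbb Q$. Its elements preserving $\mathcal O$ form a $\Gamma$-stable lattice $\mathfrak g_{\mathbb Z}$ in $\mathfrak g_{\mathbb R}=\mathrm{Lie}(G)$.

Fix $0<k<\dim G$. Let $\Delta$ be the set of primitive decomposable vectors in $\bigwedge^k\mathfrak g_{\mathbb Z}$. Its pairs $\pm v$ correspond to the $k$-dimensional $\mathbb Q$-subspaces of $\mathfrak g$.

Both $G$ and $V^\times$ act on $\bigwedge^k\mathfrak g_{\mathbb R}$ by conjugation, and we denote this action by a dot. The elements $x$ and $t(x)$ act in the same way. By Cramer's rule, the matrix of $v\mapsto(\mathrm{Nm}\,x)^k\,x\cdot v$ is a polynomial in $x$ with rational coefficients. We claim that
$$\inf_{v\in\Delta}\ \sup_{x\in B}\|g_ix\cdot v\|\to\infty.\tag{4}$$

Suppose not. Then, along a subsequence, there are $v_i\in\Delta$ such that the polynomial maps $(\mathrm{Nm}\,x)^k\,g_ix\cdot v_i$ have bounded coefficients. Since $\gamma_ix=b_i^{-1}g_i\,t(x_i)x$, the same holds for $(\mathrm{Nm}\,x)^k\,\gamma_ix\cdot v_i$. The latter coefficients are rational with bounded denominators. So, along a further subsequence, the map
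$$\phi(x)=\gamma_ix\cdot v_i\qquad(x\in V^\times)$$
does not depend on $i$.

Let $W$ be the span of the values of $\phi$. We have $\gamma_iy\gamma_i^{-1}\cdot\phi(x)=\phi(yx)$ for $y\in V^\times$. Differentiating at $y=1$ shows that, for $z\in E$, the Lie algebra element $\gamma_iz\gamma_i^{-1}$ preserves $W$ and acts on it independently of $i$.

By Step 2, $W$ is a $\mathfrak g$-module. Its annihilator contains the differences $\gamma_iz\gamma_i^{-1}-\gamma_{i'}z\gamma_{i'}^{-1}$, which are not all zero by (i). As $\mathfrak g$ is simple, it annihilates $W$, and in particular $\gamma_i\cdot v_i$. This vector therefore represents a $k$-dimensional ideal of $\mathfrak g$, a contradiction.

### Step 4. Unipotent invariance

Choose $0\ne z\in E$ with trace zero over $M$. By (i), $\lambda_i=\|g_izg_i^{-1}\|^{-1}$ tends to $0$. Pass to a subsequence so that $\xi_i=\lambda_ig_izg_i^{-1}$ converges to some $\xi\ne0$. The eigenvalues of $\xi_i$ tend to zero, so $\xi$ is nilpotent. For $\theta\in\mathbb R$,
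$$e^{\theta\xi_i}g_i\,t(x)=g_i\,t(e^{\theta\lambda_iz}x).$$
Multiplication by $e^{\theta\lambda_iz}$ preserves Lebesgue measure, and $|e^{\theta\lambda_iz}B\,\triangle\,B|\to0$. Hence $\mu$ is invariant under $\exp(\mathbb R\xi)$.

### Step 5. The direction $\xi$ is almost surely irrational

*For $\mu$-almost every $g\Gamma$, no proper rational subspace of $\mathfrak g_{\mathbb R}$ contains $g^{-1}\xi g$.*

Fix $k$ and $\Delta$ as in Step 3, and fix $\varepsilon>0$. There is $R>1$ with the following property. If $\psi(x)=q(gx\cdot v)$, where $q$ is a positive definite quadratic form, $g\in G$ and $v\in\Delta$, then for every coordinate cube $Q\subset B$,
$$\sup_Q\psi>R\quad\Longrightarrow\quad|\{x\in Q:\psi(x)<1\}|\le\varepsilon|Q|.\tag{5}$$
Indeed, $\psi$ is within a factor $2$ of $(\mathrm{Nm}\,x)^{2k}\psi(x)$, a polynomial of bounded degree. Rescale $Q$ to the unit cube and the polynomial to have supremum norm $1$. Such polynomials $p$ form a compact set, and each has a null zero set. So the measure of $\{|p|\le4/R\}$ in the unit cube tends to $0$ uniformly as $R\to\infty$.

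For each $q$, define
$$O_q=\{g\Gamma:\ q(g\cdot\Delta)\text{ meets }[0,1)\text{ but not }[1,R]\}.$$
This set is open, because $\Delta$ lies in a lattice. We show that
$$\mu(O_q)\le2^n\varepsilon.\tag{6}$$

For a given $i$, put $\psi_v(x)=q(g_ix\cdot v)$ and $J=\{x\in B:g_i\,t(x)\Gamma\in O_q\}$. Call a dyadic subcube of $B$ *low* if some $\psi_v$, $v\in\Delta$, is at most $R$ on all of it. By (4), $B$ itself is not low when $i$ is large. By continuity, every point of $J$ lies in a low cube. Thus $J$ is covered by the maximal low cubes, whose interiors are disjoint.

Let $Q$ be a maximal low cube, with $\psi_v\le R$ on $Q$. By the definition of $O_q$, we have $\psi_v<1$ on $J\cap Q$. The parent of $Q$ is not low, so (5) applies to it and gives $|J\cap Q|\le2^n\varepsilon|Q|$. Summing over $Q$ gives $\nu_{g_i}(O_q)\le2^n\varepsilon$. Since $O_q$ is open, (6) follows.

Now let $Y$ be the set of $g\Gamma$ for which the smallest rational subspace containing $g^{-1}\xi g$ has dimension $k$. For such a point, $g\cdot\Delta$ contains exactly one pair $\pm w_0$ with $\xi\wedge w_0=0$. Let $Y_C\subset Y$ be the part where $\|w_0\|^2<C$, and put
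$$q_m(w)=\|w\|^2/C+m\|\xi\wedge w\|^2.$$
Only finitely many $w\in g\cdot\Delta$ have $\|w\|^2\le CR$. Hence each point of $Y_C$ lies in $O_{q_m}$ for all large $m$. Fatou's lemma and (6) give $\mu(Y_C)\le2^n\varepsilon$. As $\varepsilon$, $C$ and $k$ were arbitrary, the assertion follows.

### Step 6. Ratner's theorem

By (R), almost every $\exp(\mathbb R\xi)$-ergodic component of $\mu$ is the homogeneous measure on a set $gL\Gamma/\Gamma$. Here $L$ is closed and connected, $L\cap\Gamma$ is a lattice in $L$, and $g^{-1}\xi g\in\mathrm{Lie}(L)$. For almost every component we can choose the base point $g\Gamma$ to satisfy Step 5.

The Zariski closure of $L\cap\Gamma$ is a $\mathbb Q$-group. By (B), its Lie algebra contains $g^{-1}\xi g$, so this group is $\mathbf G$. Thus $\mathrm{Lie}(L)$ is an ideal, and $L$ is a product of some of the factors $\mathrm{SL}_N(\mathbb R)$, $\mathrm{SL}_N(\mathbb C)$ of $G$. Being Zariski dense, $L$ equals $G$. Hence $\mu=\mu_G$, which proves the Proposition. ∎

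## 4. The whole orbit of $T^\circ$

In this section $(g_i)$ satisfies only (i). Put $\mathfrak a=\{y\in\mathbb R^r:\sum y_j=0\}$ and $y_I=\sum_{j\in I}y_j$. The homomorphism
$$\ell:T^\circ\to\mathfrak a,\qquad\ell(s)=(\log|\mathrm{Nm}\,s_j|)_j,$$
is onto, as one sees by taking the $s_j$ to be positive real scalars. The norms generate the $\mathbb Q$-characters of $\mathbf T$ up to finite index. By (A4), $T^\circ\cap\Gamma$ is a cocompact subgroup of $\ker\ell$. So $\ell$ carries $\mu_{T^\circ}$ to a Haar measure $\mathrm{vol}$ on $\mathfrak a$, which is a point mass if $r=1$.

For $c\in\mathbb R$, define
$$P_g(c)=\{y\in\mathfrak a:\ y_I+\log d_I(g)\ge c\text{ for all proper }I\}.$$
This polytope is compact, because $y_{I^c}=-y_I$. By (2), $\ell(s)\in P_g(c)$ means that $d_I(gs)\ge e^c$ for all proper $I$.

**Lemma.** *For each $c\in\mathbb R$, we have $\mathrm{vol}\,P_{g_i}(c)/\mathrm{vol}\,P_{g_i}(0)\to1$.*

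*Proof.* We may assume $r\ge2$. Write $g=g_i$. For proper $I$, let $e_I\in E\setminus M$ be the idempotent of $E_I$. Let $b$ be a linear map taking $V_I$ and $V_{I^c}$ isometrically onto $gV_I$ and $gV_{I^c}$. Then
$$\|b\|\le2,\qquad ge_Ig^{-1}=be_Ib^{-1},\qquad|\det b|^{-1}=d_I(g)d_{I^c}(g).$$
Cramer's rule gives $\|ge_Ig^{-1}\|\ll d_I(g)d_{I^c}(g)$. So by (i),
$$D:=\frac1{r!}\min_{I\text{ proper}}\log\big(d_I(g)d_{I^c}(g)\big)\to\infty.$$

Given an ordering $\pi$ of $\{1,\dots,r\}$, project $g\mathcal O_j$ orthogonally to the sum of the earlier spaces $gV_{j'}$. Write the resulting covolume as $\exp(-y^\pi_j)$. The number $d_I(g)$ is the product over $j\in I$ of the analogous covolumes in which only the earlier $j'\in I$ are used. Orthogonal projection does not increase volume, so
$$y^\pi_I+\log d_I(g)\ge0,$$
with equality when $I$ is an initial segment. In particular $y^\pi\in\mathfrak a$. When $I^c$ is an initial segment, the left side equals $\log(d_I(g)d_{I^c}(g))$. Hence the average of the $r!$ points $y^\pi$ lies in $P_g(D)$.

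Take this average as the origin. Then $P_g(c)$ is given by inequalities $y_I\ge c-\beta_I$ with all $\beta_I\ge D$. In particular, $P_g(0)$ has positive volume when $D>0$. For $0\le c<D$ we obtain
$$(1-c/D)P_g(0)\subset P_g(c)\subset P_g(-c)\subset(1+c/D)P_g(0).$$
The Lemma follows. ∎

Let $f\in C_c(X)$. Since $T^\circ$ is abelian and preserves $\mu_{T^\circ}$,
$$(g_i\mu_{T^\circ})(f)=\int\nu_{g_is}(f)\,d\mu_{T^\circ}(s\Gamma).$$
Given $\eta>0$, the following two statements hold for sufficiently large $c$.

- If $\ell(s)\notin P_{g_i}(-c)$, then $\nu_{g_is}(f)=0$. This follows from (2), because covolumes of sublattices are bounded below on a compact set of lattices.
- If $i\ge c$ and $\ell(s)\in P_{g_i}(c)$, then $|\nu_{g_is}(f)-\mu_G(f)|<\eta$. Otherwise, counterexamples $g_is$ with $c\to\infty$ would satisfy (i) and (ii) and contradict the Proposition.

The integrand is bounded, and by the Lemma the region between the two polytopes has negligible relative volume. Therefore
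$$\frac{g_i\mu_{T^\circ}}{\mathrm{vol}\,P_{g_i}(0)}\longrightarrow\mu_G.\tag{7}$$

## 5. Proof of the Theorem

Let $F\subset E$ be any $M$-subalgebra and $H$ its centralizer in $G$. We show that
$$\text{if }g_i\in H^\circ\text{ satisfy (1), then }[g_i\mu_T]\to[\mu_{H^\circ T}].\tag{8}$$

Write $F=\prod_aK_a$ as a product of fields, and $E=\prod_aE^a$ with $E^a=K_aE$. Let $\mathbf G_a=\mathrm{Res}_{K_a/\mathbb Q}\mathrm{SL}_{K_a}(E^a)$, and let $\mathbf T_a$ be its maximal torus given by $E^a$. Discard the trivial $\mathbf G_a$. Let $S$ be the identity component of $G\cap(F\otimes\mathbb R)$.

The commutant of $F$ is $\prod_a\mathrm{End}_{K_a}(E^a)$. So multiplication $S\times\prod G_a\to H^\circ$ comes from a $\mathbb Q$-isogeny, and it maps $S\times\prod T_a^\circ$ onto $T^\circ$. By (A1) and (A2), it induces a proper map
$$S/(S\cap\Gamma)\times\prod_aG_a/(G_a\cap\Gamma)\longrightarrow X.$$

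Write $g_i=s_i\prod_ag_{i,a}$ accordingly. For $z\in E^a\setminus K_a$ we have $g_{i,a}zg_{i,a}^{-1}=g_izg_i^{-1}\to\infty$. So (7) applies to each $G_a$, with $K_a$ in place of $M$. Take the product of these limits with Haar measure on $S/(S\cap\Gamma)$, which $s_i$ preserves, and push forward. With normalizations that do not depend on the sequence, we get
$$c_i^{-1}g_i\mu_{T^\circ}\to\mu_{H^\circ},\qquad c_i=\prod_a\mathrm{vol}\,P_{g_{i,a}}(0).$$

Now fix $\tau\in T$. The sequence $\tau^{-1}g_i\tau$ also lies in $H^\circ$ and satisfies (1). By (2), this conjugation changes each $d_I(g_{i,a})$ by a bounded factor. By the Lemma, it changes $c_i$ by a factor tending to $1$. Hence
$$c_i^{-1}g_i\,\tau\mu_{T^\circ}\to\tau\mu_{H^\circ}.$$
Sum over representatives $\tau$ of the finite group $T/T^\circ$. The measures $\sum\tau\mu_{T^\circ}$ and $\sum\tau\mu_{H^\circ}$ are invariant under $T$ and $H^\circ T$ respectively. They are therefore multiples of $\mu_T$ and $\mu_{H^\circ T}$. This proves (8).

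Part (b) follows by applying (8) to $h^{-1}g_i$. For its last sentence, split the sequence among the finitely many components of $H$. Part (a) is the case $H=G$, since $G$ is connected.

For (c), use the countability of $E$ to pass to a subsequence along which each $g_izg_i^{-1}$, $z\in E$, is bounded or tends to infinity. The $z$ for which it is bounded form an $M$-subalgebra $F$. Its centralizer $H$ equals $Z(\mathbf S_0)$, where $\mathbf S_0$ is the identity component of the determinant-one group of $F$.

As a product of finite extensions of $M$, the algebra $F$ is generated by one element, which we may take of trace zero. By (A3), $(g_i)$ is bounded modulo $H$, and hence modulo $H^\circ$. Along a further subsequence, $g_i=b_ig_i'$ with $b_i\to b$ and $g_i'\in H^\circ$. The sequence $(g_i')$ satisfies (1), so (8) gives $[g_i\mu_T]\to[b\mu_{H^\circ T}]$. ∎
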